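\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Le}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Flows with point singularities on rough paths]{Flows of vector fields with point singularities on rough paths: the quadratic variation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a planar $BV$ vector field perturbed by finitely many point vortices, which move along continuous paths and may collide with each other. Crippa, Lopes Filho, Miot and Nussenzveig Lopes proved, for separated Lipschitz paths and under an extra integrability assumption, that there is a unique regular Lagrangian flow and that almost every trajectory avoids the vortices. We remove the separation and integrability assumptions and allow all paths whose lower quadratic variation vanishes. This is sharp: the statement holds for all paths of finite $\Phi$-variation if and only if $\limsup_{r\to0}\Phi(r)/r^2=\infty$. Existence and uniqueness hold in a larger class, containing all almost everywhere differentiable paths, in which a set of particles of positive measure can hit a vortex. Finally, we raise the exponent in the logarithmic rate of approximation of the flow from $1/3$ to a number greater than $1$, for every H\"older exponent of the path above $1/2$.
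\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the particle trajectories of a planar fluid stirred by point vortices whose motion is prescribed and may be very irregular. Given a velocity $b:[0,T]\times\R^2\to\R^2$, the trajectories solve
\[
\frac{d}{dt}X(t,x)=b(t,X(t,x)),\qquad X(0,x)=x .
\]
DiPerna and Lions \cite{DL} showed that this problem is well posed, in an almost everywhere sense, for Sobolev fields with bounded divergence. Ambrosio \cite{A1} did the same for $BV$ fields. The velocity of a point vortex belongs to neither class.

\medskip

The fields that we study have the form
\begin{equation}\label{eq:b}
b(t,x)=v(t,x)+\sum_{i=1}^N d_i\,K(x-z_i(t)),\qquad K(x)=\frac{x^\perp}{|x|^2},\quad K(0)=0 .
\end{equation}
Here $d_i\in\R$, the paths $z_i:[0,T]\to\R^2$ are continuous, and $v$ satisfies the hypotheses of Ambrosio's theorem:
\begin{align*}
&(H_1)\quad v/(1+|x|)\in L^1([0,T],L^1(\R^2))+L^1([0,T],L^\infty(\R^2)),\\
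&(H_2)\quad v\in L^1([0,T],BV_{\loc}(\R^2)),\\
&(H_3)\quad \diver v\in L^1([0,T],L^\infty(\R^2)).
\end{align*}
The field $b$ inherits $(H_1)$ and $(H_3)$, with $\diver b=\diver v$. We write $\Le^d$ for Lebesgue measure and set
\[
L=\exp\|\diver v\|_{L^1(L^\infty)},\qquad \Gamma=\{(t,z_i(t)):\ 0\le t\le T,\ 1\le i\le N\}.
\]

\begin{definition}[Regular Lagrangian flow]
A measurable map $X:[0,T]\times\R^2\to\R^2$ is a regular Lagrangian flow of $b$ if:

(i) for a.e.\ $x$, the curve $X(\cdot,x)$ is absolutely continuous and $X(t,x)=x+\int_0^tb(s,X(s,x))\,ds$ for all $t$;

(ii) for each $R>0$ there is $L_R$ such that $X(t,\cdot)_\#(\mathbf 1_{B_R}\Le^2)\le L_R\Le^2$ for all $t$.
\end{definition}

Crippa, Lopes Filho, Miot and Nussenzveig Lopes \cite[Theorem 1.2 and Section 4]{CLMN} proved that \eqref{eq:b} has a unique regular Lagrangian flow and that almost every trajectory avoids $\Gamma$. They assume in addition that the paths are Lipschitz, that they stay apart, and that $v\in L^\infty(L^q)$ for some $q>2$. Miot and Sharples \cite{MS} extended this to general singular sets. For the graph of an $\alpha$-H\"older path, their criterion asks that the component of $b$ normal to the graph lie in $L^1(L^q_{\loc})$ with $\frac1q+\frac1{2\alpha}<1$, which forces $\alpha>1/2$ and $q>2$. The exponent $1/2$ also appears in the work of Grotto and Viviani \cite{GV} on three point vortices with additive forcing. They exclude collisions for almost every datum when the forcing is $\alpha$-H\"older with $\alpha>1/2$. For fractional Brownian forcing, they show that collisions have positive probability exactly when the Hurst index is below $1/2$.

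We measure the roughness of a path $z$ by its \emph{lower quadratic variation} on a Borel set $E\subset[0,T]$,
\[
\V(z,E)=\inf\sum_j\big(\diam z(I_j\cap E)\big)^2 .
\]
The infimum is over all subdivisions of $[0,T]$ into finitely many intervals $I_j=[t_{j-1},t_j]$. We use two conditions, of which the second is the stronger:
\begin{align*}
&(Z_1)\quad \text{for each $\kappa>0$ there is $E$ with $\Le^1([0,T]\setminus E)<\kappa$ and $\V(z,E)<\kappa$},\\
&(Z_2)\quad \V(z,[0,T])=0 .
\end{align*}

\begin{theorem}\label{thm:main}
Let $b$ be given by \eqref{eq:b}, with $v$ satisfying $(H_1)$--$(H_3)$.

\noindent(1) If every $z_i$ satisfies $(Z_1)$, then $b$ has a unique regular Lagrangian flow $X$, and $X(t,\cdot)_\#\Le^2\le L\Le^2$ for all $t$.

\noindent(2) If every $z_i$ satisfies $(Z_2)$, then for a.e.\ $x\in\R^2$
\begin{equation}\label{eq:avoid}
X(t,x)\ne z_i(t)\quad\text{for all $t\in[0,T]$ and all $i$.}
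\end{equation}
\end{theorem}

Nothing is required of $v$ beyond Ambrosio's hypotheses, and the paths may meet on an arbitrary set of times. Condition $(Z_2)$ holds for paths with modulus of continuity $o(\sqrt h)$, for paths of finite $p$-variation with $p<2$, and for almost every Brownian path. In the last case the exceptional set of paths does not depend on $v$. Condition $(Z_1)$ holds for every continuous path that is differentiable almost everywhere, however bad its modulus of continuity. These examples are verified in Proposition \ref{prop:examples}.

Part (2) fails if the quadratic variation is only assumed to be finite.

\begin{theorem}\label{thm:example}
For every $\eps>0$ there is a continuous path $z:[0,T]\to[0,1]^2$ with the following properties.

\noindent(1) It satisfies $(Z_1)$, it has finite $2$-variation, and for every $a>1/2$
\[
|z(t+h)-z(t)|\le C_a\,h^{1/2}\ln^a(e+1/h).
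\]
(2) If $X$ is the regular Lagrangian flow of $K(x-z(t))$, then
\[
\Le^2\big(\{x\in[0,1]^2:\ X(t,x)=z(t)\text{ for some }t\}\big)\ge1-\eps .
\]
\end{theorem}

In this example the flow is unique although most particles in the square hit the vortex. The two theorems give an exact criterion in the scale of variations. For a nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, the $\Phi$-variation of $z$ is the supremum of $\sum_j\Phi(|z(t_j)-z(t_{j-1})|)$ over all subdivisions.

\begin{corollary}\label{cor:sharp}
The following are equivalent.

\noindent(a) Whenever $v$ satisfies $(H_1)$--$(H_3)$ and the continuous paths $z_i$ have finite $\Phi$-variation, $b$ has a unique regular Lagrangian flow and \eqref{eq:avoid} holds for a.e.\ $x$.

\noindent(b) $\limsup_{r\to0}\Phi(r)/r^2=\infty$.
\end{corollary}

Two questions are not settled here. In terms of moduli of continuity a logarithmic gap remains, and we do not know whether \eqref{eq:avoid} holds for every path in $C^{0,1/2}$. Nor do we know whether uniqueness can fail for a continuous path violating $(Z_1)$.

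The proof of Theorem \ref{thm:main} uses radial cut-offs, as in Lacave and Miot \cite{LM}, and a flux argument that goes back to Aizenman \cite{Ai}. Cut-offs alone cannot give part (1), because particles do reach $\Gamma$. The additional step is to prove that, for arbitrary paths, the renormalization defect is a measure which is absolutely continuous in time. For this we average the commutator over logarithmically many scales. Such averages were used for Sobolev fields by Ben Belgacem and Jabin \cite{BJ}, L\'eger \cite{Le}, and Huysmans and Said \cite{HS}.

\medskip

Our last theorem concerns approximation of the flow. Take $N=1$, $d_1=1$, $z=z_1$, and assume as in \cite{CLMN} that, in addition to $(H_3)$,
\[
(H')\quad v\in L^\infty([0,T]\times\R^2),\qquad \nabla v\in L^1([0,T],L^p(\R^2)),\quad 1<p\le\infty .
\]
Let $v_n$ be the mollification of $v$ in space at scale $1/n$, and let
\[
b_n(t,x)=v_n(t,x)+K_n(x-z(t)),\qquad K_n(x)=\frac{x^\perp}{|x|^2+n^{-2}} .
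\]
We allow $n=\infty$, with $b_\infty=b$, and we call $X_n$ the flow of $b_n$.

\begin{theorem}\label{thm:rate}
Assume $(H')$, $(H_3)$ and $z\in C^{0,\alpha}$ with $1/2<\alpha\le1$. Let $R>0$ and
\[
1\le s<\min\Big\{\frac{2}{1+1/p},\ \frac4{5-2\alpha}\Big\}.
\]
There are $\widetilde R$ and $C$, depending only on $R,T,p,\alpha,s$ and the norms of $v$ and $z$ in these assumptions, such that for all $n,m\in\mathbb N\cup\{\infty\}$ and all $\delta\in(0,1/2]$ with $\|b_n-b_m\|_{L^1([0,T]\times B_{\widetilde R})}\le\delta$,
\[
\int_{B_R}\sup_{t\in[0,T]}|X_n(t,x)-X_m(t,x)|\,dx\le\frac{C}{|\ln\delta|^{s}} .
\]
\end{theorem}

The range of $s$ always contains numbers greater than $1$. In \cite[Theorem 1.3]{CLMN} the exponent is $1/3$ and $z$ is Lipschitz. The estimate of Crippa and De Lellis \cite[Theorem 2.9]{CD}, for fields without a singular part, has exponent $1$. We compare trajectories in a distance that weights radial separation more than angular separation. Meyer \cite{Me} used a distance of this kind, with different weights, to prove a uniqueness theorem for the vortex-wave system with bounded vorticity.

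\medskip

The motivation for \eqref{eq:b} is the vortex-wave system of Marchioro and Pulvirenti \cite{MP},
\begin{equation}\label{eq:vw}
\begin{cases}
\partial_t\omega+\diver(b\,\omega)=0,\qquad v=\frac1{2\pi}K*\omega,\\
\dot z_i=v(t,z_i)+\sum_{l\ne i}d_lK(z_i-z_l).
\end{cases}
\end{equation}
In Section \ref{sec:vw} we show that its solutions remain Lagrangian through collisions of the point vortices.

\section{Proof of Theorem \ref{thm:main}}

We pass through the continuity equation
\begin{equation}\label{eq:CE}
\partial_tu+\diver(bu)=0,\qquad u(0)=u_0,
\end{equation}
understood in the sense of distributions. Two results of Ambrosio are needed. The first is \cite[Theorem 3.5]{A1}, whose local form is recorded in \cite{MS}. For the second see \cite{A2} and \cite[Theorem 2.1]{CLMN}.

\begin{theorem}[Ambrosio]\label{thm:amb}
(1) Suppose that, locally in an open subset of $\R\times\R^2$, $b\in L^1(BV)$ and $\diver b\in L^1$. Then, in that set, every bounded solution of $\partial_tu+\diver(bu)=0$ satisfies
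\[
\partial_tu^2+\diver(bu^2)+u^2\diver b=0 .
\]
(2) Suppose that $b$ satisfies $(H_1)$ and $(H_3)$, and that \eqref{eq:CE} has exactly one solution in $L^\infty(L^1\cap L^\infty)$ for each $u_0\in L^1\cap L^\infty$. Then $b$ has a unique regular Lagrangian flow.
\end{theorem}

Thus the main point is the following statement.

\begin{proposition}\label{prop:pde}
Under the assumptions of Theorem \ref{thm:main}(1), equation \eqref{eq:CE} has exactly one solution $u\in L^\infty(L^1\cap L^\infty)$ for each $u_0\in L^1\cap L^\infty$. It satisfies $\|u\|_\infty\le L\|u_0\|_\infty$.
\end{proposition}

It rests on two lemmas. Throughout the paper, $\phi\in C_c^\infty(B_2)$ is a fixed radial function with $0\le\phi\le1$ and $\phi=1$ on $B_1$.

\begin{lemma}\label{lem:cutoff}
Let $0<\kappa<1$. Suppose that $\Le^1([0,T]\setminus E)\le\kappa$ and $\V(z_i,E)<\kappa^3$ for all $i$. Then there is a nonnegative $\psi\in C_c^\infty(\R\times\R^2)$ such that $\psi(t,z_i(t))\ge1$ for all $t\in E$ and all $i$, and
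\begin{equation}\label{eq:cost}
\sup_t\int\psi\,dx+\int_0^T\!\!\int\big(|\partial_t\psi|+|b\cdot\nabla\psi|\big)\,dx\,dt\le\eps(\kappa).
\end{equation}
The function $\eps(\kappa)$ does not depend on $E$ and tends to $0$ with $\kappa$.
\end{lemma}

\begin{proof}
It is enough to treat one path $z=z_i$ and add the resulting functions. Choose a subdivision $(I_j)$ and numbers $r_j>0$ such that
\[
\diam z(I_j\cap E)\le\kappa r_j,\qquad\sum_jr_j^2\le\kappa .
\]
Discard the intervals that miss $E$, and pick $c_j\in z(I_j\cap E)$ for the others. Take $\theta_j\in C_c^\infty(\R,[0,1])$, equal to $1$ on $I_j$, with
\[
\int|\theta_j'|=2,\qquad\sum_j\theta_j\le2,\qquad\sum_j\Le^1(\supp\theta_j\setminus I_j)\le\kappa .
\]
Set $\phi_j(x)=\phi((x-c_j)/r_j)$ and $\psi=\sum_j\theta_j(t)\phi_j(x)$. Then $\psi(t,z(t))\ge1$ on $E$. Both $\sup_t\int\psi$ and $\iint|\partial_t\psi|$ are at most $C\sum r_j^2\le C\kappa$.

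For the term containing $v$, the Cauchy--Schwarz inequality gives
\[
\int|v(t)||\nabla\phi_j|\,dx\le C\nu_\kappa(t),\qquad
\nu_\kappa(t)=\sup_{|c|\le\|z\|_\infty}\|v(t)\|_{L^2(B(c,2\sqrt\kappa))}.
\]
In the plane $BV_{\loc}$ embeds in $L^2_{\loc}$. By $(H_2)$, the function $\nu_1$ is therefore integrable and $\nu_\kappa(t)\downarrow0$ for a.e.\ $t$. Hence $\iint|v||\nabla\psi|\le C\int\nu_\kappa\to0$.

For the vortices, let $\mu(y)=\int|K(x-y)\cdot\nabla\phi(x)|\,dx$. The function $\nabla\phi$ is supported in $\{1\le|x|\le2\}$, and $K\cdot\nabla\phi=0$. Since $K$ is locally integrable and smooth away from $0$, this gives $\mu(y)\le C\min\{|y|,|y|^{-1}\}$. By scaling,
\[
\int_0^T\!\!\int|K(x-z_l(t))\cdot\nabla\psi|\,dx\,dt\le\sum_j\int_0^T\theta_j(t)\,\mu\Big(\frac{z_l(t)-c_j}{r_j}\Big)dt .
\]
The times $t\notin I_j\cap E$ contribute at most $C\kappa$ in total. For $t\in I_j\cap E$ we have $|z(t)-c_j|\le\kappa r_j$ and $r_j\le\sqrt\kappa$. So the integrand is at most $C\kappa$ if $z_l(t)=z(t)$, and at most
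\[
C\min\big\{1,\ \sqrt\kappa/|z_l(t)-z(t)|\big\}
\]
otherwise. Dominated convergence completes the proof.
\end{proof}

The second lemma uses neither $(Z_1)$ nor $(Z_2)$. We extend $b$ by zero to $t<0$.

\begin{lemma}\label{lem:defect}
Let $u$ be a bounded solution of $\partial_tu+\diver(bu)=0$ in $(-\infty,T)\times\R^2$, and let
\[
\D=\partial_tu^2+\diver(bu^2)+u^2\diver b .
\]
Then $\D$ is a Radon measure supported in $\Gamma$. For each $R$ there is $a_R\in L^1(0,T)$ such that
\begin{equation}\label{eq:ac}
|\D|(J\times B_R)\le\int_{J\cap[0,T]}a_R(t)\,dt\quad\text{for all Borel sets }J\subset(-\infty,T).
\end{equation}
\end{lemma}

\begin{proof}
The claim on the support is Theorem \ref{thm:amb}(1). For the rest it suffices to show that
\begin{equation}\label{eq:dual}
|\D(\varphi)|\le\int_0^Ta_R(t)\|\varphi(t)\|_\infty\,dt,\qquad\varphi\in C_c^\infty((-\infty,T)\times B_R).
\end{equation}
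We may assume $|u|\le1$. Let $\rho$ be an even mollifier supported in $B_1$. For any kernel $\Theta$ write $\Theta_\eps=\eps^{-2}\Theta(\cdot/\eps)$, and put $u^\eps=u*\rho_\eps$ for $0<\eps<1$. With $H_i=K(x-z_i(t))$, we have for $t>0$
\[
\partial_tu^\eps+\diver(bu^\eps)=\mathcal C^\eps+\sum_id_i\diver S_i^\eps,
\]
where
\[
\mathcal C^\eps=\diver\big(vu^\eps-(vu)*\rho_\eps\big),\qquad S_i^\eps=H_iu^\eps-(H_iu)*\rho_\eps .
\]
The equation holds on $(-\infty,T)$ if the right side is extended by zero. The usual estimate of difference quotients of $BV$ functions gives
\[
\|\mathcal C^\eps(t)\|_{L^1(B_R)}\le C|Dv(t)|(B_{R+1}).
\]
Multiply the equation by $2u^\eps\varphi$ and integrate by parts. Since $S_i^\eps\to0$ in $L^1_{\loc}$, we get
\begin{equation}\label{eq:limit}
\D(\varphi)=\lim_{\eps\to0}2\int_0^T\!\!\int\varphi\Big(u^\eps\mathcal C^\eps-\sum_id_i\nabla u^\eps\cdot S_i^\eps\Big)dx\,dt .
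\end{equation}
We claim that for a.e.\ $t$ and all $0<\eta<1/2$,
\begin{equation}\label{eq:average}
\frac1{\ln(1/\eta)}\int_\eta^1\int_{B_R}|\nabla u^\eps\cdot S_i^\eps|\,dx\,\frac{d\eps}\eps\le C,
\end{equation}
with $C$ independent of $t$ and $\eta$. The limit in \eqref{eq:limit} is also the limit of the averages over $(\eta,1)$ with respect to $d\eps/\eps$. So the claim yields \eqref{eq:dual} with $a_R(t)=C(1+|Dv(t)|(B_{R+1}))$.

To prove \eqref{eq:average}, fix $t$ and translate so that $z_i(t)=0$, replacing $R$ by $R'=R+\|z_i\|_\infty$. Then
\[
S_i^\eps(x)=\int u(x-y)\big(K(x)-K(x-y)\big)\rho_\eps(y)\,dy .
\]
Its $L^1$ norm on $B_{2\eps}$ is at most $C\eps$. For $|x|>2\eps$, Taylor's formula gives
\[
S_i^\eps(x)=\eps\,\nabla K(x)\,(u*\Psi_\eps)(x)+O(\eps^2|x|^{-3}),\qquad\Psi(y)=y\rho(y).
\]
Also $\nabla u^\eps=\eps^{-1}u*(\nabla\rho)_\eps$, which is at most $C/\eps$. With $\Theta=(\Psi,\nabla\rho)$, it follows that
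\begin{equation}\label{eq:square}
\int_{B_{R'}}|\nabla u^\eps\cdot S_i^\eps|\,dx\le C+C\int_{2\eps<|x|<R'}\frac{|u*\Theta_\eps|^2}{|x|^2}\,dx .
\end{equation}
The kernel $\Theta$ is smooth, is supported in $B_1$ and has mean zero. By Plancherel's theorem,
\[
\int_0^\infty\|f*\Theta_\eps\|_{L^2}^2\,\frac{d\eps}\eps\le C\|f\|_{L^2}^2 .
\]
Integrate \eqref{eq:square} over $(\eta,1)$ with respect to $d\eps/\eps$. The region $\{2\eta<|x|<R'\}$ is covered by at most $C\ln(1/\eta)$ annuli $\{\lambda<|x|\le2\lambda\}$. On such an annulus only $\eps<\lambda$ occurs, so $u$ may be replaced by $f=u\mathbf 1_{B_{3\lambda}}$. The annulus therefore contributes at most $C\lambda^{-2}\|f\|_{L^2}^2\le C$. This proves \eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pde}]
Mollifying $b$ gives solutions bounded by $\|u_0\|_1$ in $L^1$ and by $L\|u_0\|_\infty$ in $L^\infty$. Any weak-$*$ limit of them solves \eqref{eq:CE}.

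For uniqueness, let $u_0=0$, extend $u$ by zero to $t<0$, and let $\D$ be as in Lemma \ref{lem:defect}. By $(Z_1)$, for each $\kappa$ there is a set $E$ as in Lemma \ref{lem:cutoff}: intersect sets chosen for the individual paths. Let $\psi$ be the function given by that lemma. Fix a smooth $g:[0,\infty)\to[0,1]$ with $g(0)=0$ and $g=1$ on $[1,\infty)$, and let $\varphi\in C_c^\infty((-\infty,T)\times B_R)$.

The function $1-g(\psi)$ vanishes on the part of $\Gamma$ that lies over $E$. By \eqref{eq:ac},
\[
|\D(\varphi(1-g(\psi)))|\le\|\varphi\|_\infty\int_{[0,T]\setminus E}a_R\,dt,
\]
which tends to $0$ with $\kappa$. On the other hand,
\begin{align*}
\D(\varphi g(\psi))={}&-\iint u^2g(\psi)\,(\partial_t\varphi+b\cdot\nabla\varphi-\varphi\diver b)\\
&-\iint u^2\varphi\,g'(\psi)\,(\partial_t\psi+b\cdot\nabla\psi).
\end{align*}
Both integrals tend to $0$ by \eqref{eq:cost}. For the first, note that $g(\psi)$ is bounded and tends to $0$ in measure. Hence $\D=0$.

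Test this identity with $\phi(x/R)$ and let $R\to\infty$. The flux term vanishes because $b$ satisfies $(H_1)$ and $u^2\in L^\infty(L^1\cap L^\infty)$. We obtain $\frac d{dt}\int u^2\le\|\diver b(t)\|_\infty\int u^2$ on $(-\infty,T)$, and Gronwall's lemma gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness follow from Proposition \ref{prop:pde} and Theorem \ref{thm:amb}(2). The density of $X(t,\cdot)_\#(\mathbf 1_{B_R}\Le^2)$ is a weakly continuous solution of \eqref{eq:CE} in $L^\infty(L^1\cap L^\infty)$, so it is at most $L$. Letting $R\to\infty$ proves (1).

Under $(Z_2)$, Lemma \ref{lem:cutoff} applies with $E=[0,T]$ for every $\kappa$. If the trajectory of $x$ meets $\Gamma$, then
\[
1\le\psi(0,x)+\int_0^T|\partial_t\psi+b\cdot\nabla\psi|(t,X(t,x))\,dt .
\]
Integrating in $x$, we see that such points form a set of measure at most $L\,\eps(\kappa)$. Letting $\kappa\to0$ proves (2).
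\end{proof}

We end the section with the examples announced in the introduction.

\begin{proposition}\label{prop:examples}
A continuous path satisfies $(Z_2)$ in each of these cases:
\begin{itemize}
\item[(a)] $\liminf_{h\to0}h^{-1/2}\sup_{|t-t'|\le h}|z(t)-z(t')|=0$;
\item[(b)] $z$ has finite $\Phi$-variation and $\limsup_{r\to0}\Phi(r)/r^2=\infty$;
\item[(c)] $z$ lies outside a certain set of Wiener measure zero.
\end{itemize}
It satisfies $(Z_1)$ in each of these cases:
\begin{itemize}
\item[(d)] $z$ is differentiable almost everywhere;
\item[(e)] $\int_0^{T-h}|z(t+h)-z(t)|\,dt=o(\sqrt h)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Use at most $1+T/h$ intervals of length at most $h$.

(b) Let $V$ be the $\Phi$-variation. Let $t_j$ be the first time after $t_{j-1}$ at which $|z-z(t_{j-1})|=r$, or $T$ if there is none. This gives at most $1+V/\Phi(r)$ intervals, so $\V(z,[0,T])\le4r^2(1+V/\Phi(r))$. Let $r\to0$ along a suitable sequence.

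(c) For Brownian motion, $Y=\V(z,[0,T])$ is at most $(\diam z([0,T]))^2$. So $Y$ is integrable, and it is arbitrarily small with positive probability. Split $[0,T]$ into $n$ equal parts. By scaling, $Y$ is at most the average of $n$ independent copies of itself. The law of large numbers gives $Y\le\mathbb EY$ almost surely. Hence $Y$ is almost surely constant, and the constant is $0$.

(d) The closed sets $E_k=\{t:|z(t')-z(t)|\le k|t'-t|\text{ for all }t'\}$ increase to a set of full measure, and $\V(z,E_k)=0$.

(e) Divide $[0,T]$ into equal intervals of length $h$, and let $\bar z$ be the mean of $z$ on each. Then $\|z-\bar z\|_{L^1}=o(\sqrt h)$. For fixed $\kappa$, the complement of $E=\{|z-\bar z|\le\kappa\sqrt h\}$ has measure tending to $0$ with $h$, while $\V(z,E)\le4\kappa^2T$.
\end{proof}

\section{Proof of Theorem \ref{thm:example} and Corollary \ref{cor:sharp}}

The vortex will follow Hilbert's curve, with pauses at all scales. The time it spends sweeping a small square is then too short to move much fluid across the sides.

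Recall that Hilbert's curve $P:[0,1]\to[0,1]^2$ satisfies $|P(\sigma)-P(\sigma')|^2\le C|\sigma-\sigma'|$. For each $k$, it maps the $4^k$ intervals $[(j-1)4^{-k},j4^{-k}]$ onto the $4^k$ closed dyadic squares of side $2^{-k}$ (see \cite{Sa}). For $\theta>0$ put
\[
T_k=\frac{\theta}{(k+2)\ln^3(k+2)},\qquad\tau_k=4^{-k}T_k,\qquad k\ge0 .
\]
We take $\theta$ so small that $T_0\le\min\{T,1/4\}$.

Define time intervals, called windows, as follows. The window of generation $0$ is $[0,\tau_0]$. A window $[t,t+\tau_k]$ of generation $k$ contains the four windows $[t+(j-1)\tau_{k+1},t+j\tau_{k+1}]$, $1\le j\le4$, of generation $k+1$. Let $\sigma$ be the distribution function of the nonatomic probability measure that gives mass $4^{-k}$ to each window of generation $k$, and set
\[
z=P\circ\sigma .
\]
Each dyadic square $Q$ of side $2^{-k}$ corresponds to a window $I_Q=[t_Q,t_Q+\tau_k]$ with $z(I_Q)=Q$. If $Q'\subset Q$, then $I_{Q'}\subset I_Q$.

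\medskip
\noindent\textbf{Proof of (1).}
The windows of generation $k$ have total length $T_k\to0$. Their complement consists of finitely many intervals, and $z$ is constant on each. This gives $(Z_1)$. The inequality $|z(t)-z(t')|^2\le C|\sigma(t)-\sigma(t')|$ shows that $z$ has finite $2$-variation.

If $\tau_{k+1}<h\le\tau_k$, an interval of length $h$ meets the interiors of at most two windows of generation $k$. Therefore
\[
|z(t+h)-z(t)|^2\le C4^{-k}\le Ch/T_{k+1}.
\]
Since $k\le\ln(1/h)$, the stated modulus of continuity follows.

\medskip
\noindent\textbf{Proof of (2).}
By Theorem \ref{thm:main}(1), the flow $X$ exists, is unique, and satisfies $X(t,\cdot)_\#\Le^2\le\Le^2$. Let
\[
A_k=\{x:\ X(t_Q,x)\in Q\text{ for some dyadic square $Q\subset[0,1]^2$ of side }2^{-k}\}.
\]
Up to a null set, $A_0=[0,1]^2$. For $x\in A_k$ we have $\inf_t|X(t,x)-z(t)|\le\sqrt2\,2^{-k}$. By continuity, almost every point of $\bigcap_kA_k$ hits the vortex. It remains to estimate $A_k\setminus A_{k+1}$.

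If $x\in A_k\setminus A_{k+1}$, there are dyadic squares $Q'\subset Q$, of sides $\lambda=2^{-k-1}$ and $2\lambda$, such that
\begin{equation}\label{eq:leave}
X(t_Q,x)\in Q',\qquad X(t_{Q'},x)\notin Q' .
\end{equation}
Put $\eta=T_k$, and let $F$ be the set of points of $Q'$ within distance $\eta\lambda$ of $\partial Q'$. Since $\Le^2(F\cap B(c,r))\le C\min\{r^2,\eta\lambda r,\eta\lambda^2\}$, we have for every $c\in\R^2$
\begin{equation}\label{eq:frame}
\int_F\frac{dy}{|y-c|}=\int_0^\infty\Le^2(F\cap B(c,r))\,\frac{dr}{r^2}\le C\eta\lambda\ln\frac e\eta .
\end{equation}
Take a smooth $\chi$ equal to $1$ on $Q'\setminus F$ and to $0$ outside $Q'$, with $|\nabla\chi|\le C/(\eta\lambda)$. If \eqref{eq:leave} holds, then either $X(t_Q,x)\in F$ or
\[
\int_{I_Q}\frac{|\nabla\chi(X(t,x))|}{|X(t,x)-z(t)|}\,dt\ge1 .
\]
By Chebyshev's inequality and \eqref{eq:frame}, the points satisfying \eqref{eq:leave} have measure at most $4\eta\lambda^2+C\tau_k\ln(e/\eta)$. We sum over the $4^{k+1}$ squares $Q'$ and then over $k$:
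\[
\sum_{k\ge0}\Le^2(A_k\setminus A_{k+1})\le C\sum_{k\ge0}T_k\ln\frac e{T_k}\le C\theta\ln\frac e\theta .
\]
This is less than $\eps$ for small $\theta$.\hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:sharp}.}
Theorem \ref{thm:main} and Proposition \ref{prop:examples}(b) show that (b) implies (a). If (b) fails, then $\Phi(r)\le Cr^2$ on $[0,\sqrt2]$. The path of Theorem \ref{thm:example} then has finite $\Phi$-variation, so (a) fails.\hfill$\square$

\section{Proof of Theorem \ref{thm:rate}}

In this section constants depend only on the quantities listed in Theorem \ref{thm:rate}. The flow $X_\infty$ exists by Theorem \ref{thm:main} and Proposition \ref{prop:examples}(a). For every $n\le\infty$ we have $X_n(t,\cdot)_\#\Le^2\le L\Le^2$. Since $|b_n|\le\|v\|_\infty+1$ wherever $|x-z(t)|\ge1$, trajectories starting in $B_R$ remain in the ball of radius
\[
\widetilde R=R+\|z\|_\infty+1+(\|v\|_\infty+1)T .
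\]
Fix $n$ and $m$. For $x\in B_R$ write $X=X_n(t,x)$, $Y=X_m(t,x)$, and
\[
r(t)=|X-z(t)|,\qquad D(t)=|X-Y|,\qquad w(t)=|b_n-b_m|(t,Y).
\]

\begin{lemma}\label{lem:gronwall}
There is a function $G\ge0$ with $\|G\|_{L^s(B_R)}\le C$ such that, for a.e.\ $x\in B_R$:

\noindent(i) $r(t)\ge C^{-1}e^{-G(x)}r(0)$ for all $t$;

\noindent(ii) if $D\le r/2$ on $[0,t]$, then $D(t)\le Ce^{G(x)}\int_0^tr^{-1/2}w\,dt'$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{thm:rate}, assuming Lemma \ref{lem:gronwall}.}
Since $D\le2\widetilde R$, we may assume that $\delta$ is small. Consider the points $x\in B_R$ for which
\[
G(x)\le\tfrac1{16}|\ln\delta|,\qquad r(0)\ge\delta^{1/16},\qquad\int_0^Tw\,dt\le\delta^{3/4}.
\]
We have $\int_{B_R}\int_0^Tw\le L\delta$. So the remaining points have measure at most $C|\ln\delta|^{-s}+\pi\delta^{1/8}+L\delta^{1/4}$.

For the points under consideration, (i) gives $r\ge C^{-1}\delta^{1/8}$. Then (ii) gives $D\le C\delta^{5/8}$ for as long as $D\le r/2$. For small $\delta$ this bound is below $r/4$, so by continuity it holds on all of $[0,T]$. Integrating over $B_R$ proves the theorem.\hfill$\square$

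\medskip

The distance to $z(t)$ need not be differentiable in time. To prove Lemma \ref{lem:gronwall} we replace its logarithm by a smooth function. Put $\gamma=2\alpha-1\in(0,1]$.

\begin{lemma}\label{lem:log}
There is a function $\ell(t,y)$, smooth outside $\Gamma$, such that for $|y|\le\widetilde R$ and $\varrho=|y-z(t)|>0$,
\begin{gather}
|\ell+\ln\varrho|\le C,\qquad|\nabla^j(\ell+\ln\varrho)|\le C\varrho^{\gamma-j}\quad(j=1,2),\label{eq:l1}\\
|\nabla^j\partial_t\ell|\le C\varrho^{\gamma-2-j}\quad(j=0,1).\label{eq:l2}
\end{gather}
\end{lemma}

\begin{proof}
Extend $z$ by constants outside $[0,T]$, and let $z_\lambda$ be its mollification at time scale $\lambda^2$. Then $|z_\lambda-z|\le C\lambda^{1+\gamma}$ and $|\dot z_\lambda|\le C\lambda^{\gamma-1}$. Choose $\lambda_0\le1$ such that $|z_\lambda-z|\le\lambda/2$ for $\lambda\le\lambda_0$. Define
\[
\ell(t,y)=\int_0^{\lambda_0}\phi\Big(\frac{y-z_\lambda(t)}\lambda\Big)\frac{d\lambda}\lambda,\qquad
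f(\varrho)=\int_0^{\lambda_0}\phi\Big(\frac{y-z(t)}\lambda\Big)\frac{d\lambda}\lambda .
\]
The function $f(\varrho)+\ln\varrho$ is smooth, and it is constant for $\varrho\le\lambda_0$. Only the values $2\varrho/5\le\lambda\le2\varrho$ contribute to $\ell-f(\varrho)$ and to $\partial_t\ell$. The $j$-th derivatives in $y$ of the two integrands differ by at most $C\lambda^{\gamma-j}$, which gives \eqref{eq:l1}. Applying $\nabla^j\partial_t$ to the first integrand gives at most $C|\dot z_\lambda|\lambda^{-1-j}$, which gives \eqref{eq:l2}.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{lem:gronwall}.}
Set $\beta=\min\{1-1/p,\gamma/2\}\in(0,1/2]$. The assumption on $s$ says that $s<2/(2-\beta)$. Let $M$ be the Hardy--Littlewood maximal operator, and define
\[
h(t,y)=\varrho^{\beta-2}+\varrho^{-\beta}M\nabla v_n(t,y),\qquad
G(x)=C_0\int_0^T\big(h(t,X)+h(t,Y)\big)\,dt,
\]
where $C_0$ is a large constant. We have $s(2-\beta)<2$ and $1/s-1/p>\beta/2$. By H\"older's inequality and the maximal theorem, $h$ is bounded in $L^1([0,T],L^s(B_{\widetilde R}))$. Minkowski's inequality and the compression bound then give $\|G\|_{L^s(B_R)}\le C$.

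Since $\varrho\le2\widetilde R$, any power of $\varrho$ is bounded by a constant times any lower power. We use this repeatedly. By \eqref{eq:l1}, $|\nabla^j\ell|\le C\varrho^{-j}$ for $j=1,2$. Because $K_n(y-z)\cdot\nabla\ln\varrho=0$, the function
\[
q=\partial_t\ell+K_n(y-z)\cdot\nabla\ell=\partial_t\ell+K_n(y-z)\cdot\nabla(\ell+\ln\varrho)
\]
satisfies $|q|\le C\varrho^{\gamma-2}$ and $|\nabla q|\le C\varrho^{\gamma-3}$. Thus, while $r>0$,
\begin{equation}\label{eq:dl}
\Big|\frac d{dt}\ell(t,X)\Big|=|q+v_n\cdot\nabla\ell|(t,X)\le Cr^{\gamma-2}\le Ch(t,X).
\end{equation}
Together with \eqref{eq:l1}, this proves (i).

Now suppose that $D\le r/2$. Then $\varrho$ is comparable to $r$ on the segment from $X$ to $Y$. Put $\xi=\ell(t,X)-\ell(t,Y)$ and $r'=|Y-z|$. By \eqref{eq:l1},
\begin{equation}\label{eq:radial}
|r-r'|\le Cr|\ln r-\ln r'|\le Cr|\xi|+Cr^\gamma D .
\end{equation}
Write $K_n(y)=\Omega(|y|)y^\perp$, where $|\Omega'(\varrho)|\le2\varrho^{-3}$. The vortex changes $D$ only through the difference of the two radii:
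\begin{align*}
\big(K_n(X-z)-K_n(Y-z)\big)\cdot(X-Y)&=\big(\Omega(r)-\Omega(r')\big)(Y-z)^\perp\cdot(X-Y)\\
&\le Cr^{-2}|r-r'|\,D .
\end{align*}
For a.e.\ $(t,x)$ we also have the pointwise inequality \cite[Lemma A.3]{CD}
\[
|v_n(t,X)-v_n(t,Y)|\le C\Lambda D,\qquad\Lambda=M\nabla v_n(t,X)+M\nabla v_n(t,Y).
\]
Combining these two bounds with \eqref{eq:radial}, we find
\begin{equation}\label{eq:dD}
\dot D\le C(\Lambda+r^{\gamma-2})D+Cr^{-1}|\xi|+w .
\end{equation}
Next,
\[
\dot\xi=(q+v_n\cdot\nabla\ell)(t,X)-(q+v_n\cdot\nabla\ell)(t,Y)+\big((b_n-b_m)\cdot\nabla\ell\big)(t,Y),
\]
and therefore
\begin{equation}\label{eq:dxi}
|\dot\xi|\le C(r^{\gamma-3}+r^{-1}\Lambda)D+Cr^{-1}w .
\end{equation}

Let $W=\exp(-(1-\beta)\ell(t,X))$. This weight is comparable to $r^{1-\beta}$, and $|\dot W|\le Cr^{\gamma-2}W$ by \eqref{eq:dl}. For $\Delta=D+W|\xi|$, inequalities \eqref{eq:dD} and \eqref{eq:dxi} give
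\[
\dot\Delta\le C\big(r^{\beta-2}+r^{\gamma-2-\beta}+r^{-\beta}\Lambda\big)\Delta+Cr^{-\beta}w .
\]
Since $2\beta\le\gamma\le1$ and $r'$ is comparable to $r$, this implies
\[
\dot\Delta\le C\big(h(t,X)+h(t,Y)\big)\Delta+Cr^{-1/2}w .
\]
As $\Delta(0)=0$, Gronwall's lemma gives (ii).\hfill$\square$

\section{Lagrangian solutions to the vortex-wave system}\label{sec:vw}

Consider a solution of \eqref{eq:vw} in which the point vortices collide, or burst out of a point, at finitely many times. Suppose that the paths are continuous on $[0,T]$ and locally Lipschitz away from those times. They then satisfy $(Z_2)$: surround each exceptional time by a short interval and subdivide the rest finely. So the following statement applies to such solutions. It does not use the equation for the paths.

\begin{proposition}
Let $\omega_0\in L^1\cap L^2$, $\omega\in L^\infty([0,T],L^1\cap L^2)$ and $v=\frac1{2\pi}K*\omega$, and let the paths $z_i$ satisfy $(Z_2)$. Suppose that $\partial_t\omega+\diver(b\,\omega)=0$ and $\omega(0)=\omega_0$ hold against test functions that vanish near $\Gamma$. Then $b$ has a unique regular Lagrangian flow $X$, almost every trajectory avoids $\Gamma$, and
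\[
\omega(t)\Le^2=X(t,\cdot)_\#(\omega_0\Le^2)\quad\text{for a.e.\ }t .
\]
\end{proposition}

\begin{proof}
The field $v$ is divergence free, with $v\in L^\infty(L^4)$ and $\nabla v\in L^\infty(L^2)$. So Theorem \ref{thm:main} applies.

Let $F\in C^1(\R)$ be bounded, with bounded derivative and $F(0)=0$. Outside $\Gamma$ we have $b\in L^1(W^{1,2})$ locally. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, the function $F(\omega)\in L^\infty(L^1\cap L^\infty)$ solves \eqref{eq:CE} outside $\Gamma$, with datum $F(\omega_0)$.

Test this equation with $\varphi\,(1-g(2\psi))$, where $\psi$ comes from Lemma \ref{lem:cutoff} with $E=[0,T]$, and $g$ is as in the proof of Proposition \ref{prop:pde}. Letting $\kappa\to0$ shows that $F(\omega)$ solves \eqref{eq:CE} everywhere. By Proposition \ref{prop:pde}, $F(\omega(t))\Le^2=X(t,\cdot)_\#(F(\omega_0)\Le^2)$ for a.e.\ $t$. It remains to let $F$ tend to the identity, with $|F(r)|\le|r|$.
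\end{proof}

\end{document}
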